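\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\title{Homological Semistability at Infinity of Locally Indicable Groups with Vanishing First $\ell^2$-Betti Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{remarknum}
\newenvironment{remark}{\addvspace{12pt}\refstepcounter{remarknum}
\noindent{\bf Remark \arabic{remarknum}.}}{\par\addvspace{12pt}}
\newcounter{definitionnum}
\newenvironment{definition}{\addvspace{12pt}\refstepcounter{definitionnum}
\noindent{\bf Definition \arabic{definitionnum}.}}{\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
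$\Box$\par\addvspace{12pt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\Sg}{\mathcal S}

\begin{document}
\maketitle

\begin{abstract}
A group is {\it locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. A question attributed to H. Hopf asks whether $H^2(G,\Z G)$ is free abelian for every finitely presented group $G$. This is the homological form of the semistability conjecture. We prove that the answer is yes when $G$ is locally indicable and sofic and its first $\ell^2$-Betti number vanishes. Soficity may be replaced by bi-orderability, or by the vanishing of the second $\ell^2$-Betti number. No normal subgroup, splitting or curvature condition is assumed. The proof identifies the classes that die in $\ell^2$-cohomology with the integer valued functions, modulo constants, on a totally disconnected space. This is a degree two analogue of the description of $H^1(G,\Z G)$ by ends. We also show that there are no such classes when a locally indicable group has a finitely generated, 1-ended, subcommensurated subgroup of infinite index.
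\end{abstract}

\section{Introduction and Background}

In the 1940s, H. Hopf and E. Specker developed the theory of ends of groups and computed their first cohomology at $\infty$. For a compact space $E$, write $\overline C(E)$ for the group of continuous functions $E\to\Z$ modulo the constant functions.

\begin{theorem}\label{HS} (H. Hopf \cite{Ho}, E. Specker \cite{Sp})
If $G$ is an infinite finitely generated group with space of ends $E$, then $H^1(G,\Z G)\cong\overline C(E)$. In particular, this group is free abelian.
\end{theorem}

Whether $H^2(G,\Z G)$ is free abelian for every finitely presented $G$ is a long-standing problem, usually attributed to Hopf. The survey \cite{M5} records what is known. In 1985, the problem was tied to semistability.

\begin{theorem} (R. Geoghegan, M. Mihalik \cite{GM})
For $G$ finitely presented, $H^2(G,\Z G)$ is free abelian if and only if the first homology of $G$ at $\infty$ is semistable. This holds when $G$ is semistable at $\infty$. When $G$ is simply connected at $\infty$, $H^2(G,\Z G)=0$.
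\end{theorem}

Positive answers have come from hyperbolicity \cite{BM,Sw}, from splittings and one-relator presentations \cite{MT}, and from finitely generated subgroups that are close to being normal. We write $Q\prec P$ if $Q$ is {\it commensurated} in $P$, meaning that $Q\cap pQp^{-1}$ has finite index in $Q$ for all $p\in P$. A subgroup $H$ of $G$ is {\it subcommensurated} if there is a chain
$$H=Q_0\prec Q_1\prec\cdots\prec Q_{k+1}=G.$$
The next theorem extends those of \cite{M1} and \cite{CM}.

\begin{theorem}\label{Sub} (M. Mihalik \cite{M3})
Let $H$ be an infinite, finitely generated, subcommensurated subgroup of infinite index in a finitely presented group $G$. Then $G$ is semistable at $\infty$. If $H$ is 1-ended and finitely presented, then $G$ is simply connected at $\infty$.
\end{theorem}

\begin{theorem}\label{Asc} (M. Mihalik \cite{M2,M4})
A finitely presented ascending HNN extension of a finitely generated group is semistable at $\infty$ if the base is finitely presented, or more generally if the extension has bounded depth.
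\end{theorem}

Every group in Theorems \ref{Sub} and \ref{Asc} has first $\ell^2$-Betti number $b_1^{(2)}(G)=0$ (see \cite[\S5]{PT} and \cite{L}). One may ask whether this numerical condition suffices by itself. We take up that question for locally indicable groups. These include torsion-free one-relator groups \cite{Br}, left-orderable amenable groups \cite{W}, and all bi-orderable groups, hence all residually torsion-free nilpotent groups.

A class in $H^2(G,\Z G)$ is represented by a finitely supported 2-cochain on a Cayley 2-complex of $G$. Call the class {\it $\ell^2$-null} if this cochain is an $\ell^2$-limit of coboundaries of finitely supported real cochains. Let $T(G)$ be the subgroup of $\ell^2$-null classes.

\begin{theorem}\label{Main} (Main Theorem)
Suppose $G$ is a finitely presented, locally indicable group with $b_1^{(2)}(G)=0$. Then $T(G)\cong\overline C(\E)$ for a compact, totally disconnected space $\E$, and $T(G)$ is free abelian.

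If in addition $G$ is sofic, or bi-orderable, or has $b_2^{(2)}(G)=0$, then $H^2(G,\Z G)$ is free abelian.
\end{theorem}

\begin{corollary}\label{Cor}
Suppose $G$ is finitely presented and has a locally indicable subgroup of finite index. Then $H^2(G,\Z G)$ is free abelian in each of the following cases.
\begin{enumerate}
\item $G$ is amenable.
\item $G$ is sofic and has an infinite subcommensurated subgroup which is amenable, or which lies in a finitely generated subgroup of infinite index.
\item $G$ is sofic and is not acylindrically hyperbolic.
\item $G$ has a presentation of deficiency one, and $b_1^{(2)}(G)=0$.
\end{enumerate}
\end{corollary}

Residually finite groups are sofic. In part 2, unlike Theorem \ref{Sub}, the subcommensurated subgroup need not be finitely generated.

Our second theorem concerns the other half of Theorem \ref{Sub}.

\begin{theorem}\label{Van}
Suppose $G$ is a finitely presented, locally indicable group with a finitely generated, 1-ended, subcommensurated subgroup of infinite index. Then $T(G)=0$. In particular, if $b_2^{(2)}(G)=0$ then $H^2(G,\Z G)=0$.
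\end{theorem}

\begin{example}
The group $(\Z^n\ast\Z)\times(\Z^n\ast\Z)$ has a finitely generated, 1-ended normal subgroup with quotient $\Z^n$. It is used in \cite{M3} to show that $H$ must be finitely presented in the last part of Theorem \ref{Sub}. This group is locally indicable, has non-zero $H^2(G,\Z G)$, and has $b_2^{(2)}=1$. By Theorem \ref{Van}, every locally indicable example with these features has $b_2^{(2)}>0$.
\end{example}

These results do not settle Hopf's question. They concern homology at $\infty$ and not the fundamental group at $\infty$, and they leave open the locally indicable groups with $b_1^{(2)}>0$ (see Remark \ref{Open}).

Several ingredients are borrowed. Opposite completions of a group ring, taken along a map to $\Z$, were used by J.-C. Sikorav \cite{Si} and A. Ranicki \cite{R}. D. Kielak \cite{K} combined such completions with the division ring of $\S2$. Passing to level sets of a function is the device behind Theorem \ref{HS}. Lower bounds on determinants have been used as a discreteness principle by W. L\"uck \cite{L} and A. Thom \cite{Th}. The new step is Theorem \ref{Two}, which holds for every finitely presented group.

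The paper is arranged as follows. In $\S2$ we fix notation, state the results we quote, and prove a lemma about level sets. In $\S3$ we prove Theorem \ref{Main} and its corollary. In $\S4$ we prove Theorem \ref{Van}.

\section{Definitions and a Technical Lemma}

The books \cite{G} and \cite{L} are general references for this section. Let $G$ be an infinite group with finite presentation $\langle\Sg;R\rangle$, and let $X$ be its Cayley 2-complex. So $X$ is simply connected, its vertex set is $G$, and $G$ acts on the left. For a left $\Z G$-module $V$, the complex $\mathrm{Hom}_G(C_*(X),V)$ has the form
$$V\longrightarrow V^{\Sg}\stackrel{A}{\longrightarrow}V^R,$$
where $A$ is a matrix over $\Z G$ acting on columns. Its middle cohomology is $H^1(G,V)$. The group $H^2(G,V)$ is the subgroup of $V^R/AV^{\Sg}$ formed by the classes that vanish on $\pi_2(X)$. In particular $H^2(G,\Z G)$ is a subgroup of the countable group
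$$M=\Z G^R/A\,\Z G^{\Sg}=H^2_c(X;\Z).$$

We will use {\it Pontryagin's criterion}: a countable torsion-free abelian group is free if all of its subgroups of finite rank are finitely generated.

\begin{definition}
A {\it support family} is a collection $\I$ of subsets of $G$ that contains the finite sets and is closed under subsets, finite unions and right translations. A cellular cochain on $X$ is {\it $\I$-supported} if the vertices of the cells on which it is non-zero form a member of $\I$.
\end{definition}

Each cell of $X$ is $g\sigma$ for one of finitely many cells $\sigma$, and the vertices of $g\sigma$ are right translates of $g$. So a cochain $f$ is $\I$-supported exactly when $\{g:f(g\sigma)\ne0\}\in\I$ for each $\sigma$. For $\Lambda=\Z$ or $\Q$, the $\I$-supported cochains form a complex $C^*_\I(X;\Lambda)$, with cohomology $H^*_\I(X;\Lambda)$.

Let $\Lambda[\I]$ be the set of formal sums $\sum a_gg$ with $a_g\in\Lambda$ and $\{g^{-1}:a_g\ne0\}\in\I$. This is a left $\Z G$-module containing $\Z G$. Taking the coefficient of the identity element gives an isomorphism
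\begin{equation}\label{Dict}
\mathrm{Hom}_G(C_*(X),\Lambda[\I])\cong C^*_\I(X;\Lambda).
\end{equation}

\begin{definition}
A support family $\I$ is {\it non-separating} if $G\notin\I$ and $H^1_\I(X;\Q)=0$. Two support families $\I_+$ and $\I_-$ are {\it transverse} if every set belonging to both is finite. Their {\it join} is the support family
$$\J=\{S_+\cup S_-: S_+\in\I_+,\ S_-\in\I_-\}.$$
\end{definition}

Since $X$ is simply connected, $H^1_\I(X;\Q)=0$ says that every function $G\to\Q$ with $\I$-supported coboundary is constant off some member of $\I$. If the function is integer valued and $G\notin\I$, that constant is an integer. Hence $H^1_\I(X;\Z)=0$ for every non-separating $\I$.

Next we state three known theorems. Let $\mathcal U(G)$ be the algebra of operators affiliated to the von Neumann algebra of $G$. For a subgroup $H$ of $G$, let $\D_H$ be the division closure of $\Q H$ in $\mathcal U(H)$, and put $\D=\D_G$.

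\begin{theorem}\label{Atiyah} (A. Jaikin-Zapirain, D. L\'opez-\'Alvarez \cite{JL})
Locally indicable groups satisfy the strong Atiyah conjecture. Thus if $G$ is locally indicable, $\D$ and all the $\D_H$ are division rings.
\end{theorem}

The following facts are then standard (see \cite[Chapter 10]{L} and \cite{JL}).
\begin{enumerate}
\item[(D1)] The $\D$-rank of a matrix over $\Z G$ equals the von Neumann dimension of the closure of its image on $\ell^2$. Also $b_i^{(2)}(G)=\dim_\D H_i(G,\D)$. So if $b_i^{(2)}(G)=0$, then for every left $\D$-module $V$,
$$H^i(G,V)=\mathrm{Hom}_\D(H_i(G,\D),V)=0.$$
\item[(D2)] For any subgroup $H$, the sum of the subspaces $\D_Hg\subset\D$, taken over distinct cosets $Hg$, is direct. In particular, $\D$ is Hughes-free.
\end{enumerate}

A left-invariant total order on $G$ is {\it Conradian} if, whenever $C<C'$ are convex subgroups with no convex subgroup strictly between them, $C$ is normal in $C'$ and $C'/C$ is Archimedean. Every locally indicable group has such an order \cite{Br}. Bi-invariant orders are Conradian, and so is the reverse of a Conradian order. Given a left-invariant order, let $\Q((G))$ be the left $\Q G$-module of formal sums $\sum a_gg$ with well-ordered support.

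\begin{theorem}\label{Gra} (J. Gr\"ater \cite{Gr})
Suppose $\Q G$ has a Hughes-free division ring of fractions $\D$. Then for every Conradian order on $G$, the $\Q G$-module structure on $\Q((G))$ extends to a left $\D$-module structure.
\end{theorem}

Write $\det$ for the Fuglede--Kadison determinant of \cite[\S3.2]{L}.

\begin{theorem}\label{ES} (G. Elek, E. Szab\'o \cite{ES})
If $G$ is sofic, then $\det B\geq1$ for every matrix $B$ over $\Z G$.
\end{theorem}

Both parts of our technical lemma come from composing a function on the vertices of $X$ with a non-linear map. This operation cannot enlarge the support of the coboundary.

\begin{lemma}\label{Tech}
Let $G$ be any infinite finitely presented group.

(1) If $b$ is a rational 1-cochain on $X$ and $\delta b$ is integral, then there is an integral 1-cochain $b'$ with $\delta b'=\delta b$ whose support is contained in that of $b$.

(2) Let $\I_+$ and $\I_-$ be transverse, non-separating support families with join $\J$. If $f:G\to\Z$ has $\J$-supported coboundary, then $f$ is bounded off some member of $\J$.
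\end{lemma}

\begin{proof}
(1) Modulo $\Z$, the cochain $b$ is a cocycle. As $X$ is simply connected, this cocycle is $\delta\bar u$ for some $\bar u:G\to\Q/\Z$. Let $u$ be the lift of $\bar u$ with values in $[0,1)$, and put $b'=b-\delta u$. Then $b'$ is integral and $\delta b'=\delta b$. If $b(e)=0$, then $\bar u$ takes the same value at the two ends of $e$. So does $u$, and therefore $b'(e)=0$.

(2) Partition the support of $\delta f$ into sets of edges $E_+$ and $E_-$ so that the vertices of $E_\pm$ form a member of $\I_\pm$. Call a 2-cell {\it mixed} if its boundary contains an edge of $E_+$ and an edge of $E_-$. Every vertex of a mixed cell is within a fixed distance of $E_+$ and of $E_-$. Support families are closed under taking bounded neighborhoods, so these vertices form a member of both $\I_+$ and $\I_-$. By transversality, there are only finitely many mixed cells.

Let $Z\subset\Z$ be the finite set of values taken by $f$ at the vertices of mixed cells. Define
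$$f'(g)=\begin{cases}0&\text{if }f(g)\in Z,\\ f(g)&\text{otherwise.}\end{cases}$$
Then $f-f'$ is bounded, and $\delta f'$ is supported in $E_+\cup E_-$. Write $\delta f'=z_++z_-$ with $z_\pm$ supported in $E_\pm$.

We claim that $z_+$ and $z_-$ are cocycles. The function $f'$ is zero at every vertex of a mixed cell, so both cochains vanish on the edges of such a cell. On the edges of any other 2-cell, one of the two vanishes and the other agrees with $\delta f'$. This proves the claim.

Hence $z_\pm=\delta f_\pm$ for some functions $f_\pm:G\to\Z$. Since $\I_\pm$ is non-separating, $f_\pm$ is constant off some $S_\pm\in\I_\pm$. The function $f'-f_+-f_-$ is constant, so $f'$ is constant off $S_+\cup S_-$. Thus $f$ is bounded off $S_+\cup S_-$.
\end{proof}

\section{Homological Semistability}

Let $\I_+$ and $\I_-$ be transverse support families with join $\J$. The sets $U\subset G$ whose indicator functions have $\J$-supported coboundary form a Boolean algebra, in which $\J$ is an ideal. Let $\E(\J)$ be the Stone space of the quotient algebra. It is compact and totally disconnected, and it is empty if $G\in\J$. The same construction with the finite sets in place of $\J$ gives the space of ends of $G$.

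\begin{theorem}\label{Two}
Let $G$ be any infinite finitely presented group, and let $\I_+$ and $\I_-$ be transverse, non-separating support families with join $\J$. Then the kernel $N$ of
$$H^2_c(X;\Z)\longrightarrow H^2_{\I_+}(X;\Q)\oplus H^2_{\I_-}(X;\Q)$$
is isomorphic to $\overline C(\E(\J))$, and it is free abelian.
\end{theorem}

\begin{proof}
By part (1) of Lemma \ref{Tech}, the maps $H^2_{\I_\pm}(X;\Z)\to H^2_{\I_\pm}(X;\Q)$ are injective. So $N$ is also the kernel of the corresponding map with integer coefficients.

A cochain that is both $\I_+$-supported and $\I_-$-supported has finite support. Every $\J$-supported cochain is the difference of an $\I_+$-supported cochain and an $\I_-$-supported cochain. This gives an exact sequence of integral cochain complexes
$$0\to C^*_c(X)\to C^*_{\I_+}(X)\oplus C^*_{\I_-}(X)\to C^*_\J(X)\to0,$$
and hence an exact sequence
\begin{equation}\label{MV}
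H^1_{\I_+}(X;\Z)\oplus H^1_{\I_-}(X;\Z)\to H^1_\J(X;\Z)\to N\to0.
\end{equation}
The first term is zero because the families are non-separating. Thus $N\cong H^1_\J(X;\Z)$.

Let $\mathcal F$ be the group of functions $G\to\Z$ with $\J$-supported coboundary, and let $\mathcal F_0$ be the subgroup of $\J$-supported functions. As $X$ is simply connected, $H^1_\J(X;\Z)$ is the quotient of $\mathcal F/\mathcal F_0$ by the constants.

By part (2) of Lemma \ref{Tech}, every element of $\mathcal F/\mathcal F_0$ is represented by a function $f$ taking finitely many values. The indicator function of a level set of $f$ has coboundary supported in that of $f$. So the level sets define a finite partition of $\E(\J)$ into clopen sets, and $f$ defines a continuous function $\E(\J)\to\Z$. Every continuous function arises in this way, and $f$ defines the zero function exactly when $f\in\mathcal F_0$. Therefore $N\cong\overline C(\E(\J))$.

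Any finitely many continuous functions on $\E(\J)$ are constant on the parts of some finite clopen partition. The functions that are constant on these parts give a finitely generated pure subgroup of the torsion-free group $\overline C(\E(\J))$. So every subgroup of $N$ of finite rank is finitely generated. Since $N\subset M$ is countable, Pontryagin's criterion shows that $N$ is free.
\end{proof}

For the rest of this section $G$ is locally indicable. We first give an algebraic description of $T(G)$. Let $W$ be the closure of $A\,\ell^2(G)^{\Sg}$ in $\ell^2(G)^R$. It is invariant under the right action of $G$.

\begin{lemma}\label{Null}
For $c\in\Z G^R$, we have $c\in W$ if and only if $c\in A\D^{\Sg}$. The classes of these $c$ in $M$ form the subgroup $T(G)$, which is the kernel of the map $H^2(G,\Z G)\to H^2(G,\D)$.
\end{lemma}

\begin{proof}
The vector $c$ lies in $W$ exactly when adjoining the column $c$ to $A$ does not increase the von Neumann dimension of the closure of the image. By (D1), this happens exactly when the $\D$-rank does not increase, that is, when $c\in A\D^{\Sg}$. Such a $c$ is a coboundary over $\D$, so it vanishes on $\pi_2(X)$ and its class lies in $H^2(G,\Z G)$. The lemma follows.
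\end{proof}

Fix a Conradian order on $G$. Let $\I_+$ consist of the sets $S\subset G$ such that $S^{-1}$ is well-ordered. Define $\I_-$ in the same way using the reverse order.

\begin{lemma}\label{Orders}
The collections $\I_+$ and $\I_-$ are transverse support families. The kernel of $H^2_c(X;\Z)\to H^2_{\I_+}(X;\Q)\oplus H^2_{\I_-}(X;\Q)$ is $T(G)$. If $b_1^{(2)}(G)=0$, then both families are non-separating.
\end{lemma}

\begin{proof}
Subsets and finite unions of well-ordered sets are well-ordered. As $(Sg)^{-1}=g^{-1}S^{-1}$ and the order is left-invariant, both collections are closed under right translations. A set that is well-ordered by both an order and its reverse is finite, so the families are transverse. Neither contains $G$, since a non-trivial left-ordered group has no least or greatest element.

The modules $V_\pm=\Q[\I_\pm]$ are the modules $\Q((G))$ for the order and its reverse. By Theorem \ref{Gra} they are left $\D$-modules. The inclusion of $\Z G$ in $V_\pm$ factors through the $\D$-linear map $\D\to V_\pm$, $d\mapsto d\cdot1$. This map is split injective because $\D$ is a division ring. So a vector $c\in\Z G^R$ lies in $AV_\pm^{\Sg}$ if and only if it lies in $A\D^{\Sg}$. By (\ref{Dict}) and Lemma \ref{Null}, the kernel is $T(G)$.

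Finally, if $b_1^{(2)}(G)=0$, then (\ref{Dict}) and (D1) give
$$H^1_{\I_\pm}(X;\Q)=H^1(G,V_\pm)=0.$$
\end{proof}

It remains to deal with the classes that are not $\ell^2$-null. The next two lemmas do not require $b_1^{(2)}(G)=0$.

\begin{lemma}\label{Sofic}
If $G$ is sofic, then $M/T(G)$ is free abelian.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $\ell^2(G)^R$ onto $W^\perp$. By Lemma \ref{Null}, the map $c\mapsto Pc$ embeds $M/T(G)$ in $W^\perp$. We show that the image is discrete.

Let $A_0$ be the matrix formed by a maximal set of columns of $A$ that are right linearly independent over $\D$. By (D1), the image of $A_0$ on $\ell^2$ is dense in $W$. Suppose $c\in\Z G^R$ and $Pc\ne0$. By Lemma \ref{Null}, the columns of the matrix $(A_0\,|\,c)$ are independent over $\D$, so it is injective on $\ell^2$.

With respect to the decomposition $W\oplus W^\perp$, this operator is block triangular. Its diagonal blocks are $A_0$ and the map
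$$\gamma:\ell^2(G)\to W^\perp,\qquad \gamma(x)=P(cx).$$
The image of $\gamma$ has von Neumann dimension one by (D1), so $\gamma$ is injective. The determinant of a block triangular operator is the product of the determinants of its diagonal blocks, provided the first has dense image and the second is injective \cite[Theorem 3.14(2)]{L}. With Theorem \ref{ES}, this gives
$$1\leq\det(A_0\,|\,c)=\det A_0\cdot\det\gamma.$$

The spectral measure $\mu$ of $|\gamma|$ is a probability measure on $(0,\infty)$. By Jensen's inequality,
$$\det\gamma=\exp\int\log\lambda\,d\mu(\lambda)\leq\Big(\int\lambda^2\,d\mu(\lambda)\Big)^{1/2}=\|\gamma(1)\|=\|Pc\|.$$
Hence $\|Pc\|\geq1/\det A_0$, a positive constant independent of $c$.

So $M/T(G)$ is a countable discrete subgroup of a Hilbert space. A subgroup of finite rank is discrete in the finite dimensional real subspace that it spans, and so is finitely generated. Pontryagin's criterion applies.
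\end{proof}

\begin{lemma}\label{Bi}
If $G$ is bi-orderable, then $M/T(G)$ is free abelian.
\end{lemma}

\begin{proof}
For a bi-invariant order, $\Q((G))$ is the Malcev--Neumann division ring. Let $\mathcal O$ be its subring of series with integer coefficients. The {\it leading coefficient} of a non-zero series is its coefficient at the least element of its support.

We first show that every non-zero left ideal $I$ of $\mathcal O$ is principal. The leading coefficients of elements of $I$, together with $0$, form an ideal $n\Z$. Choose $a\in I$ with leading coefficient $n$. For $x\in I$, write $xa^{-1}=\sum q_gg$ in $\Q((G))$. Suppose that some $q_g$ is not an integer, and take the least such $g$. Let $y\in\mathcal O$ be the sum of the earlier terms. Then $x-ya\in I$ has leading coefficient $q_gn\notin n\Z$, a contradiction. So $x\in\mathcal Oa$.

It follows that $\mathcal O$ is a left Ore domain. Its division ring of fractions $\mathcal K$ lies in $\Q((G))$ and contains $\Q G$. By Theorem \ref{Gra}, the division subring of $\Q((G))$ generated by $\Q G$ is a copy of $\D$, so $\mathcal K$ contains $\D$. Ranks of matrices do not change under extension of division rings. So by Lemma \ref{Null}, $c\in\Z G^R$ represents an element of $T(G)$ exactly when $c\in A\mathcal K^{\Sg}$.

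Choose a basis $z_1,\ldots,z_r$ for the space of rows $z$ over $\mathcal K$ with $zA=0$. Clearing denominators on the left, we may assume that the entries of the $z_i$ lie in $\mathcal O$. Then $c\mapsto(z_1c,\ldots,z_rc)$ embeds $M/T(G)$ in $\mathcal O^r$, which is a subgroup of a product of copies of $\Z$. A finite rank subgroup of such a product is embedded in some $\Z^m$ by finitely many coordinates, and so is finitely generated. Again Pontryagin's criterion applies.
\end{proof}

\begin{proof} (of Theorem \ref{Main})
The theorem is clear for the trivial group, so assume that $G$ is infinite. By Lemma \ref{Orders} and Theorem \ref{Two}, $T(G)\cong\overline C(\E(\J))$, and this group is free abelian.

If $b_2^{(2)}(G)=0$, then $H^2(G,\D)=0$ by (D1). So $H^2(G,\Z G)=T(G)$ by Lemma \ref{Null}.

If $G$ is sofic or bi-orderable, then $M/T(G)$ is free by Lemma \ref{Sofic} or Lemma \ref{Bi}. Hence $M\cong T(G)\oplus M/T(G)$ is free, and so is its subgroup $H^2(G,\Z G)$.
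\end{proof}

\begin{proof} (of Corollary \ref{Cor})
We may assume that $G$ is infinite. Passing to a subgroup of finite index preserves the abelian group $H^2(G,\Z G)$, finite presentability, soficity and the vanishing of $\ell^2$-Betti numbers. So it suffices to check that $b_1^{(2)}(G)=0$, and that $G$ is sofic or $b_2^{(2)}(G)=0$.

In case 1, all $\ell^2$-Betti numbers vanish \cite{L}. In case 2, an infinite subcommensurated subgroup is ws-normal in the sense of \cite{PT}, and either hypothesis gives $b_1^{(2)}(G)=0$ by \cite[\S5]{PT}. In case 3, $G$ virtually maps onto $\Z$. By D. Osin's theorem \cite{O}, such a finitely presented group is acylindrically hyperbolic if $b_1^{(2)}(G)>0$. In case 4, the presentation complex has Euler characteristic zero. Its second $\ell^2$-Betti number therefore vanishes, and this number is at least $b_2^{(2)}(G)$.
\end{proof}

\begin{example}
For $G=\Z^2$ we have $T(G)=H^2(G,\Z G)=\Z$, so $\E(\J)$ has two points. Take the lexicographic order. The generator of $T(G)$ is dual to a square. It is the coboundary of a cochain dual to a ray going up, and also of one dual to a ray going down. The points of $\E(\J)$ are the two sides of the line formed by these rays.
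\end{example}

\begin{remark}\label{Open}
Suppose $G$ is locally indicable and $b_1^{(2)}(G)>0$. The sequence (\ref{MV}) is still exact with $N=T(G)$, but its first term is no longer zero. We do not know whether the resulting cokernel is always free. By Lemmas \ref{Sofic} and \ref{Bi}, this is all that is missing for a positive answer to Hopf's question for every sofic locally indicable group and every bi-orderable group.
\end{remark}

\section{Vanishing of $H^2(G,\Z G)$}

In this section we prove Theorem \ref{Van}. Local indicability is used only through Theorem \ref{Atiyah}, so the proof applies to every torsion-free group that satisfies the strong Atiyah conjecture over $\Q$.

Let $H=Q_0\prec Q_1\prec\cdots\prec Q_{k+1}=G$, where $H$ is finitely generated, 1-ended and of infinite index. The last $Q_i$ in which $H$ has finite index is again finitely generated and 1-ended. Replacing $H$ by that group, we assume that $H$ has infinite index in $Q_1$.

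The first lemma uses a standard spectral sequence argument (compare \cite{BFS}).

\begin{lemma}\label{Inj}
The restriction $H^2(G,\Z G)\to H^2(H,\Z G)$ is injective.
\end{lemma}

\begin{proof}
Call a subgroup $Q$ of $G$ {\it good} if $H^0(Q',\Z G)=H^1(Q',\Z G)=0$ for every subgroup $Q'$ of finite index in $Q$. Conjugates and finite index subgroups of good subgroups are good. The group $H$ is good because it is finitely generated and 1-ended.

Suppose $Q$ is good and $Q\prec P$. The group $P$ acts on the contractible simplicial set whose $p$-simplices are the $(p+1)$-tuples of points of $P/Q$. Each simplex stabilizer $P_\sigma$ has finite index in a conjugate of $Q$. So the rows $q=0$ and $q=1$ vanish in the spectral sequence
$$E_1^{p,q}=\prod_{\sigma}H^q(P_\sigma,\Z G)\ \Longrightarrow\ H^{p+q}(P,\Z G),$$
where the product is over representatives of the orbits of $p$-simplices. Hence $H^0(P,\Z G)=H^1(P,\Z G)=0$, and $H^2(P,\Z G)$ injects into $E_1^{0,2}=H^2(Q,\Z G)$.

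The same argument applies to $Q\cap P'\prec P'$ for each $P'$ of finite index in $P$, so $P$ is good. The lemma follows by induction along the chain.
\end{proof}

The next lemma replaces the finite presentability of $H$.

\begin{lemma}\label{Fin}
If $x\in T(G)$, then the restriction of $x$ to $H$ lies in the direct summand
$$H^2(H,\Z[Hg_1])\oplus\cdots\oplus H^2(H,\Z[Hg_m])$$
of $H^2(H,\Z G)$, for some finite set of distinct cosets $Hg_1,\ldots,Hg_m$.
\end{lemma}

\begin{proof}
Choose $d$ generators for $H$, and let $Y\subset\Z H^d$ be the module of 1-cycles of the Cayley graph. For any module $V$, the group $H^2(H,V)$ is $\mathrm{Hom}_H(Y,V)$ modulo the homomorphisms that extend to $\Z H^d$.

Represent the restriction of $x$ by $\xi:Y\to\Z G$. By Lemma \ref{Null}, $x$ vanishes with coefficients in $\D$. So $\xi$ extends to a homomorphism $\Z H^d\to\D$, and hence to a left $\D_H$-linear map $\D_H^d\to\D$.

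The $\D_H$-span of $Y$ is finite dimensional, so it is spanned by finitely many elements $y_1,\ldots,y_n$ of $Y$. The supports of $\xi(y_1),\ldots,\xi(y_n)$ lie in finitely many cosets $Hg_1,\ldots,Hg_m$. By linearity and (D2),
$$\xi(Y)\subset\Z G\cap(\D_Hg_1+\cdots+\D_Hg_m)=\Z[Hg_1]\oplus\cdots\oplus\Z[Hg_m].$$
\end{proof}

\begin{proof} (of Theorem \ref{Van})
Let $x\in T(G)$. For a subgroup $K$ and an element $g\in G$, let $x(K,g)\in H^2(K,\Z[Kg])$ be obtained by restricting $x$ to $K$ and projecting $\Z G$ onto $\Z[Kg]$.

If $K'$ has finite index in $K$, then $\Z[Kg]$ is coinduced from $\Z[K'g]$, and the isomorphism of Shapiro's lemma carries $x(K,g)$ to $x(K',g)$. Conjugation by $q\in G$ acts trivially on $H^2(G,\Z G)$, so it carries $x(K,g)$ to $x(qKq^{-1},qg)$. For $q\in Q_1$, the group $H\cap qHq^{-1}$ has finite index in both $H$ and $qHq^{-1}$. Therefore
$$x(H,g)=0\iff x(qHq^{-1},qg)=0\iff x(H,qg)=0.$$

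So the set $\Omega=\{g\in G:x(H,g)\ne0\}$ is invariant under left multiplication by $Q_1$. By Lemma \ref{Fin}, it is contained in finitely many cosets $Hg$. As $H$ has infinite index in $Q_1$, the set $\Omega$ is empty. Lemma \ref{Fin} now shows that $x$ restricts to zero on $H$, and Lemma \ref{Inj} gives $x=0$.

Thus $T(G)=0$. If $b_2^{(2)}(G)=0$, then $H^2(G,\Z G)=T(G)=0$ by (D1) and Lemma \ref{Null}.
\end{proof}

\end{document}
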